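\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\eV}{\,{\rm eV}}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\mt}{\tilde m}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\eq}[1]{eq.~(\ref{eq:#1})}

\begin{document}
\begin{center}
{\LARGE\bf Leptogenesis bounds for a generic spectrum\\[2mm] of right-handed neutrinos}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Davidson--Ibarra bound on the CP asymmetry, its refinements, and the resulting limit on neutrino masses all assume infinitely hierarchical right-handed neutrinos. We derive a closed-form bound that holds for arbitrary masses of the three light and the three heavy neutrinos. Besides the masses it needs one more parameter, the effective mass $\mt_2$ of the second right-handed neutrino. For $\mt_2\ge m_2$ it is always within a factor 2 of the true maximum, and it is exact in the hierarchical limit, in the resonant limit, and for degenerate light neutrinos.

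Using the standard one-flavour Boltzmann equations, we then show that $m_3<0.15\eV$ holds in every perturbative see-saw model with $M_2\ge 20M_1$, whatever cancellations occur in the neutrino mass matrix. For milder hierarchies we give the limit as a function of $\mt_2$. We also bound the flavoured asymmetries at finite hierarchy.
\end{abstract}

\bigskip\noindent
Thermal leptogenesis~\cite{FY} constrains neutrino masses because the CP asymmetry $\varepsilon_1$ in decays of the lightest right-handed neutrino is bounded from above~\cite{DI,BDP}. Hambye, Lin, Notari, Papucci and Strumia~\cite{HLNPS} found its maximum at fixed wash-out for $M_{2,3}/M_1=\infty$, and obtained $m_3<0.15\eV$ for the heaviest light neutrino. They also showed that a finite hierarchy allows much larger asymmetries, which they described by estimates and numerical samplings.

Later work left this gap open. Ref.~\cite{DB} included the solar splitting at infinite hierarchy. The analytic study~\cite{ped} and the recent computation with improved rates and spectator effects~\cite{GW}, which finds $m_1\lesssim0.15\eV$, both work in that limit. Refs.~\cite{DB,BD} isolated the extra term present at finite hierarchy. Its effects were explored by scanning a restricted range of see-saw parameters~\cite{BD}, and it is known to be negligible for $M_2\gtrsim10M_1$ if strong cancellations are excluded~\cite{BDrev}. Exact results exist with only two right-handed neutrinos~\cite{EGN,Dutta}. With three, the only general bound on the extra term that we know of is the Cauchy--Schwarz inequality (see e.g.~\cite{EGN,Spalding}). It does not involve the light masses, which are what one wants to constrain.

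In section~\ref{H} we derive a bound on $\varepsilon_1$ valid for any spectrum, show how close it is to the true maximum, and obtain the constraint on neutrino masses at finite hierarchy. In section~\ref{D} we find the exact maximal asymmetry for two quasi-degenerate right-handed neutrinos out of three. In section~\ref{F} we consider flavoured asymmetries and other models. Section~\ref{C} contains our conclusions. Two appendices complete the derivations, all of which are analytic.

\section{Right-handed neutrinos with a finite hierarchy}\label{H}

We consider the see-saw model with three singlets $N_i$,
\begin{equation}
{\cal L}={\cal L}_{\rm SM}+\bar N_i\, i\gamma^\mu\partial_\mu N_i+\Big(\lambda_{i\alpha}N_iL_\alpha H+\frac{M_i}{2}N_iN_i+\hbox{h.c.}\Big),
\qquad M_1<M_2\le M_3 .
\end{equation}
To each $N_i$ we associate the flavour vector $u_{i\alpha}=v\lambda_{i\alpha}/\sqrt{M_i}$, where $v=174\GeV$. Up to a sign the tree-level neutrino mass matrix is
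\begin{equation}\label{eq:mnu}
m_\nu=u_1u_1^T+u_2u_2^T+u_3u_3^T .
\end{equation}
We label its singular values as $m_1\le m_2\le m_3$ for both mass orderings. In the parameterization of~\cite{CI} the $u_i$ are the rows of $R\,{\rm diag}(m_k)^{1/2}V^\dagger$, where $V$ is unitary and $R$ is an arbitrary complex orthogonal matrix. Following~\cite{EGN} we use the hermitian matrix
\begin{equation}
\mt_{ij}=u_i\cdot u_j^*=\sum_k m_kR_{ik}R^*_{jk},\qquad\hbox{and define}\qquad
\mt_i=\mt_{ii},\qquad J_{ij}=\im(\mt_{ij}^2).
\end{equation}
The effective mass $\mt_i\ge m_1$ fixes the width $\Gamma_i=\mt_iM_i^2/8\pi v^2$. It is also the size of the contribution of $N_i$ to \eq{mnu}, so that $\mt_i\gg m_3$ signals a cancellation.

\subsection*{The CP asymmetry}

The one-loop asymmetry~\cite{CRV} is
\begin{equation}\label{eq:eps}
\varepsilon_1=-\frac{3M_1}{16\pi v^2}\,\frac{F_2J_{12}+F_3J_{13}}{\mt_1},\qquad
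F_j=\frac{2S_j+V_j}{3}=F(M_1^2/M_j^2).
\end{equation}
With $r=M_1^2/M_j^2$, the self-energy and vertex factors are $S_j=1/(1-r)$ and $V_j=(2/r)[(1+1/r)\ln(1+r)-1]$. Therefore
\begin{equation}\label{eq:Fseries}
F(r)=\frac23\sum_{k\ge0}\Big[1+\frac{(-1)^k}{(k+1)(k+2)}\Big]r^k=1+\frac59r+\frac{13}{18}r^2+\cdots .
\end{equation}
All coefficients are positive, so $F_2\ge F_3\ge1$. Similarly to~\cite{DB,BD} we split the numerator as
\begin{equation}\label{eq:split}
F_2J_{12}+F_3J_{13}=F_3\,(J_{12}+J_{13})+(F_2-F_3)\,J_{12}.
\end{equation}
Only the first term survives at infinite hierarchy. We will find that a single function bounds both terms. It is built from
\begin{equation}\label{eq:Q}
Q(a,b,c;m)=\frac12\sqrt{(a+b+c+m)(a+b-c-m)(b+c-a-m)(c+a-b-m)}\,,
\end{equation}
which is symmetric in $a,b,c$ and is defined when $a-m$, $b-m$, $c-m$ obey the triangle inequalities. For $a,b\ge m_1$ we set
\begin{equation}\label{eq:A}
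A(a,b)=\max_c Q(a,b,c;m_1)=Q(a,b,c_*;m_1),
\end{equation}
where
\begin{equation}\label{eq:cstar}
c_*=2\sigma\cos\Big[\frac13\arccos\Big(-\frac{ab\,m_1}{\sigma^3}\Big)\Big],\qquad \sigma^2=\frac{a^2+b^2+m_1^2}{3}.
\end{equation}
Appendix~\ref{B} derives \eq{cstar} and shows that $A$ is symmetric, is non-decreasing in each argument, and satisfies
\begin{gather}
A(a,b)=(b^2-m_1^2)\,\max\{\im x:\ x\in\mathbb C,\ m_1|1-x|+b|x|\le a\},\label{eq:Ax}\\
a-m_1\le\frac{A(a,b)}{b-m_1}\le\sqrt{a^2-m_1^2}\,,\label{eq:Abounds}\\
\max_a\frac{A(a,b)}{a^2}=\frac{b^2-m_1^2}{4m_1b}\qquad(m_1>0).\label{eq:Amerit}
\end{gather}
Furthermore, the ratio in \eq{Abounds} does not increase with $b$.

\medskip

We begin with the first term of \eq{split}, whose maximum is known~\cite{HLNPS,DB}. Orthogonality of $R$ gives $J_{12}+J_{13}=\sum_km_k^2\im x_k$, where $x_k=R_{1k}^2$ and $\sum_kx_k=1$. Write $m_2^2=(1-\theta)m_1^2+\theta m_3^2$ with $0\le\theta\le1$, and put $x=x_3+\theta x_2$, so that $1-x=x_1+(1-\theta)x_2$. Concavity of the square root gives $(1-\theta)m_1+\theta m_3\le m_2$. Hence
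\[
J_{12}+J_{13}=(m_3^2-m_1^2)\im x,\qquad m_1|1-x|+m_3|x|\le\sum_km_k|x_k|=\mt_1 ,
\]
and \eq{Ax} implies
\begin{equation}\label{eq:sum}
|J_{12}+J_{13}|\le A(\mt_1,m_3).
\end{equation}
Equality is reached with $x_2=0$. In our notation the bound of~\cite{HLNPS} is therefore
\begin{equation}
\varepsilon_\infty=\frac{3M_1}{16\pi v^2}\frac{A(\mt_1,m_3)}{\mt_1}.
\end{equation}

The second term of \eq{split} obeys no orthogonality relation. To bound it we view $N_1$ and $N_2$ as a see-saw model of their own, with mass matrix
\[
m'=u_1u_1^T+u_2u_2^T=m_\nu-u_3u_3^T .
\]
Its singular values are $0\le\mu_1\le\mu_2$. Let $P$ be the $3\times2$ matrix with columns $u_1,u_2$, and let $h=P^TP^*$ be the upper $2\times2$ block of $\mt_{ij}$. Then $m'm'^\dagger=PhP^\dagger$ has the same non-zero eigenvalues as $hP^\dagger P=hh^*$. Writing $\mt_{12}=\xi+i\zeta$, the determinant and the trace give
\[
\mu_1\mu_2=\mt_1\mt_2-\xi^2-\zeta^2,\qquad \mu_1^2+\mu_2^2=\mt_1^2+\mt_2^2+2\xi^2-2\zeta^2 .
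\]
Equivalently,
\begin{equation}\label{eq:xizeta}
4\xi^2=(\mu_2-\mu_1)^2-(\mt_1-\mt_2)^2,\qquad 4\zeta^2=(\mt_1+\mt_2)^2-(\mu_1+\mu_2)^2 ,
\end{equation}
and therefore
\begin{equation}\label{eq:JQ}
|J_{12}|=2|\xi\zeta|=Q(\mt_1,\mt_2,\mu_2;\mu_1).
\end{equation}
This is a factorized form of the relation found in~\cite{EGN} for models with two right-handed neutrinos, where $\mu_{1,2}$ are the physical masses.

Here $\mu_{1,2}$ are not the physical masses. However $m'$ and $m_\nu$ differ by a matrix of rank one, so their singular values interlace~\cite{Thompson}, no matter how large $u_3$ is:
\begin{equation}\label{eq:interlace}
m_1\le\mu_1\le m_3,\qquad \mu_2\ge m_2 .
\end{equation}
To see this, note that $m'y=m_\nu y$ on the plane $u_3\cdot y=0$. On this plane $|m'y|\ge m_1|y|$, and the min-max principle gives $\mu_1\ge m_1$. The plane intersects the span of the two leading singular vectors of $m_\nu$, which gives $\mu_2\ge m_2$. It also intersects the span of the two leading singular vectors of $m'$, which gives $\mu_1\le m_3$.

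Both expressions in \eq{xizeta} grow when $\mu_1$ is lowered to $m_1$. Consequently
\begin{equation}\label{eq:pair}
|J_{12}|\le Q(\mt_1,\mt_2,\mu_2;m_1)\le A(\mt_1,\mt_2).
\end{equation}
The same argument applies to any pair $N_i,N_j$. Inserting eqs.~(\ref{eq:sum}) and~(\ref{eq:pair}) into \eq{split} gives our main result:
\begin{equation}\label{eq:main}
\boxed{\;|\varepsilon_1|\le\frac{3M_1}{16\pi v^2}\,\frac{F_3\,A(\mt_1,m_3)+(F_2-F_3)\,A(\mt_1,\mt_2)}{\mt_1}\;}
\end{equation}
The extra term is thus bounded by the infinite-hierarchy formula itself, with $m_3$ replaced by $\mt_2$. No expansion in mass ratios or splittings was made. Using \eq{Abounds} we also get the simpler and slightly weaker form
\begin{equation}\label{eq:simple}
|\varepsilon_1|\le\frac{3M_1m_{\rm eff}}{16\pi v^2}\sqrt{1-\frac{m_1^2}{\mt_1^2}}\,,\qquad
m_{\rm eff}=F_3(m_3-m_1)+(F_2-F_3)(\mt_2-m_1).
\end{equation}
The Davidson--Ibarra bound~\cite{DI} corresponds to $m_{\rm eff}=m_3-m_1$ and $\mt_1\to\infty$.

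\subsection*{Comparison with the true maximum}

In appendix~\ref{B} we construct explicit matrices $R$ that prove the following statements, for any light and heavy masses and any $\mt_2\ge m_2$.
\begin{itemize}
\item[a)] At fixed $\mt_1$ and $\mt_2$, the true maximum of $|\varepsilon_1|$ is at least as large as each of the two terms in \eq{main}. The bound is therefore never off by more than a factor 2.
\item[b)] In particular \eq{main} is exact when one term vanishes, namely for $F_2=F_3$ or for degenerate light neutrinos. It becomes exact in the resonant limit $F_2/F_3\to\infty$. It is also exact for $m_1=m_2=0$, where both terms are present.
\item[c)] If $\mt_1$ is left free, the supremum of $|\varepsilon_1|$ is $3M_1(m_{\rm eff}-\delta m)/16\pi v^2$ with
\[
0\le\delta m\le\min(F_3,F_2-F_3)\,(m_2-m_1).
\]
In the approximation $m_1=m_2$ of~\cite{HLNPS}, $m_{\rm eff}$ gives the exact extension of the Davidson--Ibarra bound to all $M_i$.
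\end{itemize}

Three variants of \eq{main} are useful. First, the monotonicity properties of $A$ give, for $m_3>m_1$,
\begin{equation}\label{eq:rescale}
|\varepsilon_1|\le\varepsilon_\infty\Big[F_3+(F_2-F_3)\frac{\max(\mt_2,m_3)-m_1}{m_3-m_1}\Big].
\end{equation}
This replaces the interpolating estimate $\varepsilon_\infty(S_2m_3-m_1)/(m_3-m_1)$ of~\cite{HLNPS}. The bracket does not depend on $\mt_1$, so it can be inserted directly into computations based on $\varepsilon_\infty$, such as~\cite{GW}.

Second, the symmetry of $Q$ in \eq{pair} also gives $|J_{12}|\le A(\mt_1,\mu_2)$. It follows that
\begin{equation}\label{eq:nocancel}
|\varepsilon_1|\le F_2\,\varepsilon_\infty\qquad\hbox{if}\qquad\min(\mt_2,\mu_2)\le m_3 ,
\end{equation}
and this value is reached for all masses (appendix~\ref{B}). This makes precise the usual proviso that cancellations be absent. To exceed $F_2\varepsilon_\infty$, both $N_2$ alone and the pair $N_1,N_2$ must generate a mass larger than the physical $m_3$.

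Third, writing \eq{split} as $F_2(J_{12}+J_{13})-(F_2-F_3)J_{13}$ we get
\begin{equation}\label{eq:main3}
|\varepsilon_1|\le\frac{3M_1}{16\pi v^2}\,\frac{F_2\,A(\mt_1,m_3)+(F_2-F_3)\,A(\mt_1,\mt_3)}{\mt_1}.
\end{equation}
We call a model perturbative if $(\lambda\lambda^\dagger)_{33}\le4\pi$, that is $\mt_3\le4\pi v^2/M_3$. Since $A(a,b)\le ab$, the second term is then at most $\frac34(F_2-F_3)M_1/M_3$. For $M_1\ll M_2\ll M_3$ this is $\frac5{12}M_1^3/M_3M_2^2$, which fixes the coefficient in the estimate of~\cite{HLNPS}.

\subsection*{Bound on neutrino masses}

We adopt the one-flavour Boltzmann equations of~\cite{ped}, written out in appendix~\ref{E}. They include decays and inverse decays of $N_1$, which is the only source of asymmetry, and the low-energy form of the $\Delta L=2$ wash-out. They give $n_B/n_\gamma=0.96\times10^{-2}|\varepsilon_1|\eta$, where the efficiency $\eta$ depends on
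\begin{equation}
K=\frac{\mt_1}{1.08\times10^{-3}\eV},\qquad w=0.186\,\frac{M_1}{10^{10}\GeV}\,\frac{\bar m^2}{{\rm eV}^2},\qquad \bar m^2=m_1^2+m_2^2+m_3^2 .
\end{equation}
It is enough to consider $m_1\ge0.1\eV$, which implies $K>90$. In this range we prove in appendix~\ref{E} that
\begin{equation}\label{eq:eta}
w\,\eta\le\frac{2.02}{e\,K},\qquad \eta\le\frac{0.404}{K},
\end{equation}
also in the presence of any additional wash-out. The first inequality is a rigorous version of the strong wash-out approximation of~\cite{ped}.

The asymmetry is proportional to $M_1$, and hence to $w$. At fixed $M_{2,3}/M_1$, the first inequality therefore performs the maximization over $M_1$. What is left depends on $\mt_1$ through $A/\mt_1^2$, so \eq{Amerit} performs the maximization over $\mt_1$. From \eq{main} we get
\[
\frac{n_B}{n_\gamma}\le8.2\times10^{-10}\,\frac{{\rm eV}^2}{4m_1\bar m^2}\Big[F_3\frac{m_3^2-m_1^2}{m_3}+(F_2-F_3)\frac{\mt_2^2-m_1^2}{\mt_2}\Big].
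\]
Reproducing the observed $n_B/n_\gamma=6.1\times10^{-10}$ then requires
\begin{equation}\label{eq:mass}
m_1\bar m^2\le0.34\eV^2\,\Big[F_3\frac{m_3^2-m_1^2}{m_3}+(F_2-F_3)\frac{\mt_2^2-m_1^2}{\mt_2}\Big].
\end{equation}
For numerical values we use $m_3^2-m_1^2=2.5\times10^{-3}\eV^2$ and $\bar m^2\ge2m_1^2+m_3^2$, which covers both orderings. At infinite hierarchy \eq{mass} gives $m_1<0.13\eV$, in agreement with~\cite{ped}. For $M_2\ge3M_1$ one has $F_2\le1.072$. Then $m_1<0.16\eV$ if $\mt_2\le2m_1$, while $m_1=0.45\eV$ would need $\mt_2>11\eV$.

We can also eliminate $\mt_2$, and with it any assumption about cancellations. We start from \eq{main3} and treat its first term as above. For its second term we use the second inequality in \eq{eta}, together with
\[
\frac{A(\mt_1,\mt_3)}{\mt_1^2}\le\frac{\mt_3}{4m_1}\le\frac{\pi v^2}{m_1M_3}.
\]
In units of the observed asymmetry, this term contributes at most $1290\,(F_2-F_3)(M_1/M_3)({\rm eV}/m_1)$. For $r\le10^{-2}$, \eq{Fseries} gives $F'(r)\le0.571$. For $M_2\ge10M_1$ we then have
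\[
(F_2-F_3)\frac{M_1}{M_3}\le0.571\Big(\frac{M_1^2}{M_2^2}-\frac{M_1^2}{M_3^2}\Big)\frac{M_1}{M_3}\le0.22\,\frac{M_1^3}{M_2^3},
\]
where the middle expression is largest at $M_3=\sqrt3M_2$. Successful leptogenesis in a perturbative model with $M_2\ge10M_1$ thus needs
\begin{equation}\label{eq:masspert}
1\le F_2\,\frac{0.34\eV^2\,(m_3^2-m_1^2)}{m_1m_3\bar m^2}+\frac{285\eV}{m_1}\Big(\frac{M_1}{M_2}\Big)^3 .
\end{equation}
The right side decreases with $m_1$ and with $M_2/M_1$. At $M_2=20M_1$ and $m_1=0.14\eV$ it is below $0.67+0.26$. At $M_2=10M_1$ and $m_1=0.30\eV$ it is below $0.04+0.95$. Therefore, for any $M_1$, any $M_3$ and any perturbative couplings,
\begin{equation}\label{eq:final}
\boxed{\;\begin{array}{ll}
m_1<0.14\eV\ \hbox{ and }\ m_3<0.15\eV\quad&\hbox{if }M_2\ge20M_1,\\[1mm]
m_1<0.30\eV&\hbox{if }M_2\ge10M_1.
\end{array}\;}
\end{equation}

\section{Quasi-degenerate right-handed neutrinos}\label{D}

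Close to a resonance the widths modify $S_j$. Our derivation used only that $F_2$ and $F_3$ are real, so \eq{main} still holds with $|F_3|$ and $|F_2-F_3|$ as coefficients.

\subsection*{Two quasi-degenerate states}

When $M_2\simeq M_1\ll M_3$, the dominant contribution is the $N_2$ self-energy. With the regulator of~\cite{Pil} it is
\begin{equation}
|\varepsilon_1|=|I_2|\,\frac{M_1\Gamma_2\,(M_2^2-M_1^2)}{(M_2^2-M_1^2)^2+M_1^2\Gamma_2^2}\le\frac{|I_2|}{2},\qquad I_2=\frac{J_{12}}{\mt_1\mt_2}.
\end{equation}
At fixed masses and widths only $I_2$ remains to be maximized. Eqs.~(\ref{eq:interlace}) and~(\ref{eq:pair}) bound $|J_{12}|$ by the maximum of $Q(\mt_1,\mt_2,c;m_1)$ over $c\ge m_2$. Appendix~\ref{B} shows that $Q$ has a single maximum in $c$, and that every $c\ge m_2$ in its domain is realized with $\mu_1=m_1$ and $\mu_2=c$. The exact maximum is therefore
\begin{equation}\label{eq:I2}
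I_2^{\rm max}=\frac{Q\big(\mt_1,\mt_2,\max(c_*,m_2);m_1\big)}{\mt_1\mt_2},
\end{equation}
with $c_*$ evaluated at $a=\mt_1$, $b=\mt_2$. This holds for every light spectrum and for all allowed $\mt_1,\mt_2$. It never depends on $m_3$. If $\mt_1$ or $\mt_2$ is at least $m_2$ it equals $A(\mt_1,\mt_2)/\mt_1\mt_2$ and does not depend on $m_2$ either. The Cauchy--Schwarz value $|I_2|=1$ can be reached only for $m_1=0$.

For $\mt_1=\mt_2=\mt\ge m_2$ one has $c_*=(\sqrt{m_1^2+8\mt^2}-m_1)/2$, and \eq{I2} becomes
\begin{equation}
(I_2^{\rm max})^2=1+\frac{5}{2\varrho}-\frac{1+(1+8\varrho)^{3/2}}{8\varrho^2},\qquad \varrho=\frac{\mt^2}{m_1^2}.
\end{equation}
This special case was obtained in~\cite{HLNPS} for $m_1=m_2\simeq m_3$, with a step based on numerical inspection. We see that it is exact for any light spectrum.

As a by-product, eqs.~(\ref{eq:xizeta}) and~(\ref{eq:interlace}) give $\mt_i+\mt_j\ge m_1+m_2$ for $i\neq j$. This is saturated by $R=1$, so it is the optimal form of the lower bound on such sums derived in~\cite{EGN}.

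\subsection*{Degenerate light neutrinos}

For $m_1=m_2=m_3=m$ there is nothing left to maximize once all three widths are given. Eq.~(\ref{eq:interlace}) forces $\mu_1=m$. The matrix $\mt_{ij}=m(RR^\dagger)_{ij}$ has determinant $m^3$, and its inverse is its transpose divided by $m^2$. The cofactor formula then gives $\mu_1\mu_2=\det h=m\,\mt_3$, so $\mu_2=\mt_3$. Since $J_{13}=-J_{12}$, \eq{JQ} yields the identity
\begin{equation}\label{eq:deg}
|\varepsilon_1|=\frac{3M_1}{16\pi v^2}\,|F_2-F_3|\,\frac{Q(\mt_1,\mt_2,\mt_3;m)}{\mt_1}.
\end{equation}
For three equal $\mt_i=\mt$ it gives $|I_2|=\frac12(3+m/\mt)^{1/2}(1-m/\mt)^{3/2}$. The power $3/2$ noticed in~\cite{HLNPS} comes from the three factors in \eq{Q} that vanish together as $\mt\to m$.

\section{Flavoured asymmetries and alternative models}\label{F}

Below about $10^{12}\GeV$ the asymmetries in the individual flavours evolve separately~\cite{flavour}. They are given by~\cite{CRV,BD}
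\begin{equation}
\varepsilon_{1\alpha}=-\frac{3M_1}{16\pi v^2}\frac{\im(u_{1\alpha}p^*_\alpha)}{\mt_1},\qquad
p=\sum_{j=2,3}(F_j\mt_{j1}+G_j\mt_{1j})\,u_j,\qquad G_j=\frac23\,\frac{M_1M_j}{M_j^2-M_1^2}.
\end{equation}
The terms with $G_j$ cancel in the sum over flavours. Using \eq{mnu} we rewrite
\[
p=F_3\,(m_\nu u_1^*-\mt_1u_1)+(F_2-F_3)\,\mt_{21}u_2+\sum_{j=2,3}G_j\mt_{1j}u_j .
\]
Real multiples of $u_1$ do not contribute to $\varepsilon_{1\alpha}$. We can thus drop $\mt_1u_1$, as well as the component of $\mt_{1j}u_j$ along $u_1$, which is $|\mt_{1j}|^2u_1/\mt_1$. The remaining vectors have norms
\[
|m_\nu u_1^*|\le m_3\sqrt{\mt_1},\qquad |\mt_{21}u_2|\le\mt_2\sqrt{\mt_1},\qquad
|\mt_{1j}|\sqrt{\mt_j-\frac{|\mt_{1j}|^2}{\mt_1}}\le\frac{\mt_j}{2}\sqrt{\mt_1}.
\]
The Cauchy--Schwarz inequality, used in~\cite{flavour} at infinite hierarchy, now gives
\begin{equation}\label{eq:flav}
\sum_\alpha|\varepsilon_{1\alpha}|\le\frac{3M_1m_{\rm fl}}{16\pi v^2},\qquad
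m_{\rm fl}=F_3m_3+(F_2-F_3)\mt_2+\frac{G_2\mt_2+G_3\mt_3}{2}.
\end{equation}
We do not claim that this bound is optimal. Its last term is suppressed by only one power of $M_1/M_j$, in line with the finding of~\cite{BD} that a finite hierarchy matters more once flavour is included.

With a thermal initial $N_1$ abundance and flavour-diagonal wash-out, the efficiency for each flavour lies between 0 and 1. Leptogenesis from $N_1$ decays then requires
\begin{equation}\label{eq:M1}
M_1\ge3.2\times10^7\GeV\;\frac{\rm eV}{m_{\rm fl}}.
\end{equation}
For example $M_3=3M_2=9M_1$ gives $m_{\rm fl}\simeq1.01\,m_3+0.19\,\mt_2+0.038\,\mt_3$. Reaching $M_1=10^6\GeV$ then needs $\max(\mt_2,\mt_3)\gtrsim140\eV$. Eq.~(\ref{eq:M1}) is an analytic limit on the trade-off between the scale of leptogenesis and fine-tuning, which was studied numerically in~\cite{Moffat,Granelli}.

Finally, the bounds on $J_{ij}$ follow from \eq{mnu} alone and do not depend on the loop functions. They apply to $\varepsilon_2$ and $\varepsilon_3$ after relabelling. They also apply to the see-saw with three fermion triplets, whose asymmetry is \eq{eps} with $F_j=(2S_j-V_j)/3$~\cite{HLNPS}, so that \eq{main} holds with these $F_j$. Likewise, a correction that multiplies the $j$-th term of \eq{mnu} by a factor $Z_j>0$, such as the one-loop term included in~\cite{Moffat}, can be absorbed into $u_j$. It only replaces $F_j$ by $F_j/Z_j$ in \eq{eps}.

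\section{Conclusions}\label{C}

Removing one right-handed neutrino changes the neutrino mass matrix by a term of rank one, so the other two must still generate two masses not smaller than $m_1$. This fixes the maximal CP violation that any pair can produce, \eq{I2}. It leads to \eq{main}, a bound on $\varepsilon_1$ valid for all light and heavy masses. The hierarchical and quasi-degenerate maxima of~\cite{HLNPS} are limiting cases of it. Between these limits we have not found the exact maximum, but for $\mt_2\ge m_2$ we have determined it within a factor 2.

As a consequence, the constraint
\[
m_3<0.15\eV
\]
needs neither an infinite hierarchy nor the absence of cancellations. Perturbative couplings and $M_2\ge20M_1$ are enough. For milder hierarchies, \eq{mass} tells how large $\mt_2$ must be for heavier neutrinos to be possible.

The bounds on the CP asymmetry are independent of the dynamics of leptogenesis, while the numerical limits on masses are not. The latter refer to tree-level see-saw masses, without running, and to the Boltzmann equations of appendix~\ref{E}. Like the limits of~\cite{HLNPS,ped,GW}, eqs.~(\ref{eq:mass}) and~(\ref{eq:final}) use the one-flavour approximation and can be relaxed by flavour effects~\cite{flavour,BD}. They also omit the spectator effects of~\cite{GW}, and they do not lower the limit at infinite hierarchy. Eq.~(\ref{eq:rescale}) supplies the CP asymmetry needed to extend those more refined computations to a finite hierarchy.

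\appendix

\section{Boltzmann equations and maximal efficiency}\label{E}

Here we prove \eq{eta}. Let $z=M_1/T$, and let $N$ and $L$ be the $N_1$ abundance and the $B-L$ asymmetry in units of the relativistic equilibrium abundance. Up to the sign of $L$, the equations of~\cite{ped} are
\begin{equation}
N'=-D\,(N-n),\qquad L'=\varepsilon_1D\,(N-n)-\Big(W+\frac{w}{z^2}\Big)L,
\end{equation}
where, in terms of the Bessel functions ${\cal K}_{1,2}$,
\begin{equation}\label{eq:rates}
n=\frac{z^2}{2}{\cal K}_2(z),\qquad D=Kz\,\frac{{\cal K}_1(z)}{{\cal K}_2(z)},\qquad W=\frac{Dn}{2}=\frac{Kz}{2}\,|n'| .
\end{equation}
The function $n$ decreases from 1 to 0, while $D$ increases. We will need the values $0.066<n(5)<0.067$ and $D(5)>3.8K$.

Take $N(0)=1$ and $L(0)=0$. The efficiency $\eta=L(\infty)/\varepsilon_1$ is
\[
\eta=\int_0^\infty dz\,D\,(N-n)\,E(z)\,e^{-w/z},\qquad E(z)=\exp\Big(-\int_z^\infty W\Big),
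\]
where
\[
N-n=\int_0^zdy\,|n'(y)|\,e^{-\vartheta},\qquad \vartheta=\int_y^zD .
\]
The integrand is positive, so additional wash-out can only reduce $\eta$. Exchanging the integrals gives
\[
\eta=\int_0^\infty dy\,|n'(y)|\int_0^\infty d\vartheta\;e^{-\vartheta}E(z)\,e^{-w/z}.
\]
Since $W=Dn/2$ and $n$ decreases, $E(z)\le E(y)\,e^{n(y)\vartheta/2}$. Since $D$ increases, $z\le Y+\vartheta/D(5)$ with $Y=\max(y,5)$. We now use either $e^{-w/z}\le1$ or $w\,e^{-w/z}\le z/e$, and integrate over $\vartheta$. This shows that both $5\eta$ and $e\,w\,\eta$ are bounded by
\[
B=\int_0^\infty dy\,|n'(y)|\,E(y)\Big[Yq+\frac{q^2}{D(5)}\Big],\qquad q=\frac1{1-n(y)/2}\le1+n(y)\le2 .
\]
From \eq{rates} we have $-\ln E(y)\ge Ky\,n(y)/2$ and $|n'|E\,dy=2\,dE/Ky$.

For $y<5$ the bracket is below 11 and $E(y)\le E(5)\le e^{-0.165K}$. This region contributes at most $11e^{-0.165K}$. For $y\ge5$ we have $n\le-2\ln E/5K$ and $q^2<1.08$. This region contributes at most
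\[
\frac2K\int_0^1dE\,\Big[1-\frac{2\ln E}{5K}+\frac{1.08}{19K}\Big]\le\frac2K\Big(1+\frac{0.46}{K}\Big).
\]
For $K\ge90$ the sum is $B\le2.02/K$, which gives \eq{eta}.

A smaller initial abundance subtracts from $\eta$ a positive term of the same form, concentrated at $y=0$ with weight $1-N(0)$. That term obeys the estimate for $y<5$, so \eq{eta} still holds for $|\eta|$.

\section{Maximal CP asymmetry}\label{B}

\subsection*{Properties of the function $A$}

We abbreviate $m=m_1$. Expanding \eq{Q},
\[
4Q^2=-c^4+2(a^2+b^2+m^2)\,c^2-8abm\,c+\hbox{terms independent of }c .
\]
This quartic has the four real roots $-(a+b+m)\le m-|a-b|\le m+|a-b|\le a+b-m$. The domain of $Q$ is the interval between the last two. There $Q$ has a single stationary point, which is the largest root of
\[
c^3-(a^2+b^2+m^2)\,c+2abm=0 .
\]
This root is \eq{cstar}. At $c=a$ the cubic equals $-a(b-m)^2\le0$, and similarly at $c=b$. Hence $c_*\ge\max(a,b)$.

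For $b=m$ one has $A=0$, so assume $b>m$. Given a complex number $x$, define
\begin{equation}\label{eq:two}
a=m|1-x|+b|x|,\qquad c=m|x|+b|1-x| .
\end{equation}
Then $|x|+|1-x|=(a+c)/(b+m)$ and $|x|-|1-x|=(a-c)/(b-m)$. A triangle with sides $1,|x|,|1-x|$ exists precisely when $a+c\ge b+m$ and $|a-c|\le b-m$. So $(a,c)$ covers exactly the domain of $Q$. Heron's formula for this triangle, whose height is $|\im x|$, gives
\begin{equation}\label{eq:heron}
(b^2-m^2)\,|\im x|=Q(a,b,c;m).
\end{equation}
Maximizing at fixed $a$ proves \eq{Ax}, because $\im x$ is largest on the boundary of the compact region defined there. That region grows with $a$. Hence $A$ is non-decreasing in $a$ and, by the symmetry of $Q$, in $b$.

Next put $x=ty$ with $t=1/(b+m)$. Eq.~(\ref{eq:Ax}) becomes
\[
\frac{A(a,b)}{b-m}=\max\big\{\im y:\ |y|+m\,(|1-ty|-t|y|)\le a\big\}.
\]
By the triangle inequality $|1-ty|-t|y|$ does not increase with $t$, so the region shrinks as $b$ grows. At $t=0$ it is the disk $|y|\le a-m$. At $t=1/2m$ it is the ellipse $|y|+|2m-y|\le2a$, with semi-minor axis $\sqrt{a^2-m^2}$. This proves \eq{Abounds} and the monotonicity of the ratio. For $m=0$ it gives $A=ab$.

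Finally, put $x=1/(1+y)$ in \eq{two}. Then
\[
\frac{|\im x|}{a^2}=\frac{|\im y|}{(m|y|+b)^2}\le\frac1{4mb},
\]
with equality at $y=\pm ib/m$. This proves \eq{Amerit}.

\subsection*{Configurations that reach the bounds}

We denote by $R_1,R_2$ the first two rows of $R$. Any two complex vectors with $R_i\cdot R_j=\delta_{ij}$ can be completed by $R_3=R_1\times R_2$.

\paragraph{Maximal $J_{12}$.} Take
\[
R_1=(\cos\phi,\ \sin\phi\cos\chi,\ \sin\phi\sin\chi),\qquad R_2=(-\sin\phi,\ \cos\phi\cos\chi,\ \cos\phi\sin\chi),
\]
with $x=\sin^2\phi$ complex and $s=\sin^2\chi\ge0$ real. The vectors $u_1,u_2$ then form a two-flavour see-saw with masses $\mu_1=m_1$ and $\mu_2=m_2|1-s|+m_3s$. As $s$ varies, $\mu_2$ takes every value in $[m_2,\infty)$. One finds
\[
\mt_1=m_1|1-x|+\mu_2|x|,\qquad \mt_2=m_1|x|+\mu_2|1-x|,
\]
\[
J_{12}=(\mu_2^2-m_1^2)\im x,\qquad J_{12}+J_{13}=[m_2^2-m_1^2+(m_3^2-m_2^2)s]\im x .
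\]
By eqs.~(\ref{eq:two}) and~(\ref{eq:heron}), every point $(\mt_1,\mt_2,\mu_2)$ in the domain of $Q$ with $\mu_2\ge m_2$ is realized, with $J_{12}=Q(\mt_1,\mt_2,\mu_2;m_1)$. This completes the proof of \eq{I2}.

If $\mt_2\ge m_2$ then $c_*\ge m_2$, and we can choose $\mu_2=c_*$. The two terms of \eq{split} have the same sign, so $|\varepsilon_1|$ is at least the second term of \eq{main}. Choosing instead $s=1$ gives $\mu_2=m_3$ and $J_{13}=0$, and the optimal $x$ saturates \eq{nocancel}.

\paragraph{Maximal $J_{12}+J_{13}$.} Take
\[
R_1=(\cos\phi,\ 0,\ \sin\phi),\qquad R_2=(-\sin\chi\sin\phi,\ \cos\chi,\ \sin\chi\cos\phi),
\]
with $x=\sin^2\phi$ chosen so that $J_{12}+J_{13}=A(\mt_1,m_3)$, and again $s=\sin^2\chi\ge0$. Then $\mt_2=m_2|1-s|+s\,(m_1|x|+m_3|1-x|)$ takes every value in $[m_2,\infty)$, while $J_{12}=s\,A(\mt_1,m_3)\ge0$. So $|\varepsilon_1|$ is at least the first term of \eq{main}. Together with the previous configuration this proves statement~a) of section~\ref{H}.

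For $m_1=m_2=0$ only the third column of $R$ matters. The choice $R_{13}^2=i\mt_1/m_3$, $R_{23}^2=\mt_2/m_3$ gives $J_{12}=\mt_1\mt_2$ and $J_{12}+J_{13}=\mt_1m_3$. Both terms are saturated at once, which completes statement~b).

\paragraph{Large $\mt_1$.} Let $e_2=(0,1,0)$, $\ell=(i,0,1)$ and $\ell'=\ell^*-2\tau e_2-\tau^2\ell$, with $\tau$ real. These vectors obey $\ell\cdot\ell=\ell'\cdot\ell'=0$ and $\ell\cdot\ell'=2$. The rows
\[
R_1=\frac12\Big(\Lambda\,\ell+\frac{\ell'}{\Lambda}\Big),\qquad R_2=e_2+\tau\ell
\]
satisfy $R_i\cdot R_j=\delta_{ij}$ and give $\mt_2=m_2+\tau^2(m_1+m_3)$. For $\Lambda=|\Lambda|e^{i\pi/4}$ and $|\Lambda|\to\infty$ one has $\mt_1\simeq|\Lambda|^2(m_1+m_3)/4$ and $\mt_{12}\simeq\Lambda\tau(m_1+m_3)/2$. Therefore
\[
\frac{F_2J_{12}+F_3J_{13}}{\mt_1}\to F_3(m_3-m_1)+(F_2-F_3)(\mt_2-m_2).
\]
Exchanging the first two columns of $R$ gives the same expression with $m_1\leftrightarrow m_2$. The larger of the two equals $m_{\rm eff}-\min(F_3,F_2-F_3)(m_2-m_1)$. Together with \eq{simple} this proves statement~c).

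\end{document}
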